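\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Minf}{M(\infty)}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tr}{\tilde{r}}
\newcommand{\ty}{\tilde{y}}
\newcommand{\tj}{\tilde{\jmath}}
\newcommand{\too}{\tilde{o}}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\trace}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Optimal H\"older compactification]{The optimal H\"older exponent for compactifications of manifolds with pinched negative curvature near infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If the sectional curvatures of a complete manifold lie between $-b^2$ and $-a^2$ outside a compact totally convex set, then by theorems of Anderson--Schoen and Bahuaud--Marsh its geometric compactification has a H\"older structure with exponent $a/b$. We raise the exponent to $2a/(a+b)$ and show that this value is optimal for all $a<b$ in every dimension. We also find the critical exponent when the curvature tensor is uniformly $\kappa$-H\"older. In dimension at least three it is the smallest of $1$, $(2+\kappa)a/(a+b)$ and $2a/b$.
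\end{abstract}
\maketitle

Hyperbolic space can be closed up by the sphere of directions at any one of its points, and the spheres obtained from two different points are related by a M\"obius transformation. In variable negative curvature the sphere survives, but this relation need not be smooth. Following Eberlein and O'Neill \cite{EO}, call two unit speed geodesic rays in a complete manifold $M$ \emph{asymptotic} if $d(\sigma(t),\gamma(t))$ is bounded. We consider only \emph{untrapped} rays, those which eventually stay outside any given compact set. Their asymptote classes form the boundary at infinity $\Minf$, and we put $M^*=M\cup\Minf$. When $M$ is a Cartan--Hadamard manifold, $\Minf$ is identified with the unit sphere $S_oM$ at each point $o$, so any two points determine a \emph{change of base point} $S_oM\to S_{\too}M$.

Anderson and Schoen \cite{AS} showed in 1985 that the change of base point is H\"older continuous with exponent $a/b$ when $-b^2\le\sec\le-a^2<0$. Bahuaud and Marsh \cite{BM} extended this to all of $M^*$ and to manifolds that need not be simply connected. They replace the base point by an \emph{essential subset}. This is a compact submanifold $K\subset M$ of codimension zero, with smooth convex boundary $Y$, whose outward normal exponential map $E\colon Y\times[0,\infty)\to\overline{M\setminus K}$ is a diffeomorphism. We call $K$ \emph{admissible} if it is essential and $\sec(M\setminus K)\le0$.

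Let $r$ be the distance to $K$, and fix a constant $c$ with $0<c\le b$. Using $Y$ and $\rho=e^{-cr}$ as collar coordinates turns $M^*$ into a smooth manifold with boundary, which we denote by $M^*_K$. The atlas of \cite{BM}, where the metric is scaled so that $a\le1\le b$, is the case $c=1$. We say that $M^*$ has a $C^{0,\alpha}$ (or $C^1$) \emph{structure independent of $K$} if the identity map $M_K^*\to M_{\tK}^*$ is $C^{0,\alpha}$ (or $C^1$) for every pair of admissible subsets. The theorem of Bahuaud and Marsh gives $\alpha=a/b$. Our main result finds the best exponent under their hypotheses.

\begin{theorem}\label{thm:main}
Let $(M,g)$ be a complete, connected, noncompact Riemannian $(n+1)$-manifold, and let $K\subset M$ be a compact $(n+1)$-dimensional submanifold with smooth boundary. Assume that:
\begin{enumerate}
\item $K$ is totally convex, that is, it contains every geodesic whose endpoints lie in $K$;
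\item for some constants $0<a\le b$,
\begin{equation}\label{eq:pinch}
-b^2\le\sec(M\setminus K)\le-a^2.
\end{equation}
\end{enumerate}
Then $M^*$ is a compact manifold with boundary and has a $C^{0,\,2a/(a+b)}$ structure independent of $K$.

The exponent is optimal. For all $0<a<b$ and $n\ge1$ there is a Cartan--Hadamard $(n+1)$-manifold with $-b^2\le\sec\le-a^2$ and a change of base point which is not $C^{0,\beta}$ for any $\beta>2a/(a+b)$.
\end{theorem}

Since $2a/(a+b)>a/b$ whenever $a<b$, this improves the exponents of both \cite{BM} and \cite{AS}. It also shows that no pinching ratio other than $1$ forces the structure to be Lipschitz.

The examples behind Theorem \ref{thm:main} have curvature that varies on smaller and smaller scales, so one may ask what a uniform modulus of continuity for the curvature tensor $R$ gains. For $0<\kappa\le1$, say that $R$ is \emph{uniformly $\kappa$-H\"older} if
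\begin{equation}\label{eq:holder}
|R_{\tau(1)}-P_\tau R_{\tau(0)}|\le C\len(\tau)^\kappa
\end{equation}
for all piecewise smooth curves $\tau\colon[0,1]\to M$ of length at most $1$, where $P_\tau$ is parallel transport. For $\kappa=1$ this says that $\nabla R$ is bounded. Put
\[
\alpha_\kappa=\min\Big\{1,\ \frac{(2+\kappa)a}{a+b},\ \frac{2a}{b}\Big\},
\]
so that $\alpha_0$ is the exponent of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:second}
Let $M$ be as in Theorem \ref{thm:main}, and suppose that $R$ is uniformly $\kappa$-H\"older, $0<\kappa\le1$. Then $M^*$ has a structure independent of $K$ which is
\begin{enumerate}
\item $C^1$ if $b<(1+\kappa)a$;
\item $C^{0,\,(2+\kappa)a/(a+b)}$ if $(1+\kappa)a<b<2a/\kappa$;
\item $C^{0,\,2a/b}$ if $b>2a/\kappa$.
\end{enumerate}
If $b=(1+\kappa)a$ or $b=2a/\kappa$, the transition maps have modulus of continuity $C\delta^{\alpha_\kappa}\log(1/\delta)$. If $n=1$ and $c<2a$, the structure is $C^1$ for every $b$.

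For $n\ge2$ these exponents are optimal. If $b>(1+\kappa)a$ and $\beta>\alpha_\kappa$, there is a Cartan--Hadamard $(n+1)$-manifold with $-b^2\le\sec\le-a^2$, uniformly $\kappa$-H\"older curvature, and a change of base point which is not $C^{0,\beta}$.
\end{theorem}

We do not decide whether the logarithm is needed at the two thresholds. The regularity statements of both theorems remain true when \eqref{eq:pinch} holds only up to an integrable error; see Theorem \ref{thm:general}.

As far as we know, $a/b$ was the best exponent proved for $M^*$ or $\Minf$ under \eqref{eq:pinch} alone. Higher regularity is known when the curvature tends to a constant at an exponential rate \cite{Ba,BG}. The other closely related work is in dynamics, since a change of base point is a weak stable holonomy of the geodesic flow. On closed manifolds, Hirsch and Pugh \cite{HP} proved that the horospherical foliations are $C^1$ for surfaces and for $b<2a$, and exponents up to $2a/b$ come from the work of Hasselblatt \cite{Ha}; see also \cite{PSW97}. The restriction to $\Minf$ of the case $\kappa=1$ of Theorem \ref{thm:second} is a noncompact counterpart of these results. Without bounds on $\nabla R$, Ballmann, Brin and Burns \cite{BBB} found surfaces whose horocycle distributions are not H\"older. Dilsavor and Thompson \cite{DT} recently showed that the holonomies are H\"older nevertheless, by general estimates governed by the ratio of the contraction and expansion rates.

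The number $2a/(a+b)$ also has a dynamical precedent. Wilkinson \cite{W} proved that the stable holonomy of a $C^1$ partially hyperbolic diffeomorphism of a compact manifold is $\theta$-H\"older under a bunching condition $\nu<\gamma(\nu\hat\mu)^\theta$. Formally inserting the rates $\nu=e^{-a}$, $\gamma=e^a$, $\hat\mu=e^{-b}$ gives $\theta<2a/(a+b)$, and our proof of the first half of Theorem \ref{thm:main} balances the same rates. Pugh, Shub and Wilkinson \cite[\S4]{PSW12} expect that condition to be optimal but give no proof. Our examples are noncompact, so they do not settle the question for compact systems.

The paper has five sections. Section \ref{sec:notation} contains the comparison estimates. In Section \ref{sec:top} we construct the compactification and estimate the first derivatives of the transition maps. Section \ref{sec:holder} refines these estimates under \eqref{eq:holder}, and is needed only for Theorem \ref{thm:second}. We prove the regularity statements in Section \ref{sec:reg} and construct the examples in Section \ref{sec:examples}.

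\section{Notation and comparison estimates}\label{sec:notation}

This section fixes notation and collects the consequences of the Riccati equation that we need. Until the end of Section \ref{sec:reg}, $(M,g)$ is a smooth, complete, connected, noncompact manifold of dimension $n+1\ge2$. In place of \eqref{eq:pinch} we assume only that, for some $o\in M$ and some nonincreasing integrable function $\epsilon\colon[0,\infty)\to[0,\infty)$,
\begin{equation}\label{eq:P}
-b^2-\epsilon(d(o,m))\le\sec_m\le-a^2+\epsilon(d(o,m))\qquad\text{for all }m\in M.
\end{equation}
In particular $R$ is bounded. Condition \eqref{eq:pinch} implies \eqref{eq:P} with $\epsilon$ compactly supported. The letter $C$ denotes positive constants which may change from line to line, but do not depend on the points under consideration.

We use one result of Bahuaud and Marsh \cite[Theorem 4 of the arXiv version]{BM}: a compact, totally convex submanifold $K$ of codimension zero with smooth boundary is essential if $\sec(M\setminus K)\le0$. Thus the set $K$ in Theorem \ref{thm:main} is admissible.

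Let $K$ be any admissible subset. For $p\in Y$ write $\gamma_p(t)=E(p,t)$, and let $(y,r)=E^{-1}$ be the Fermi coordinates. For a function or tensor $Q$ we abbreviate $Q(E(p,t))$ to $Q(p,t)$. Put $N=\nabla r$ and $S=\nabla N$. Then $S$ is symmetric, $SN=0$, and on $N^\perp$ it is the shape operator of the level sets of $r$. It satisfies
\begin{equation}\label{eq:riccati}
\nabla_NS+S^2+R_N=0,\qquad R_N=R(\cdot,N)N.
\end{equation}

\begin{lemma}\label{lem:shape}
There is a nonincreasing integrable function $\mu\colon[0,\infty)\to[0,\infty)$ such that on $N^\perp$
\[
\max\{0,\,a-\mu(r)\}\le S\le b+\mu(r).
\]
\end{lemma}

\begin{proof}
After shifting the argument of $\epsilon$ we may replace $d(o,m)$ by $r(m)$ in \eqref{eq:P}. Along $\gamma_p$ the least and greatest eigenvalues $\lambda_-,\lambda_+$ of $S|_{N^\perp}$ are locally Lipschitz. By \eqref{eq:riccati}, almost everywhere
\[
\lambda_-'\ge-\lambda_-^2+\max\{0,a^2-\epsilon\},\qquad\lambda_+'\le-\lambda_+^2+b^2+\epsilon.
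\]
Convexity gives $\lambda_-(0)\ge0$, hence $\lambda_-\ge0$. Each of the functions $z=(a-\lambda_-)^+$ and $z=(\lambda_+-b)^+$ then satisfies $z'\le-az+\epsilon$. Therefore
\[
z(t)\le Ce^{-at}+\int_0^te^{-a(t-s)}\epsilon(s)\,ds\le Ce^{-at/2}+\frac{\epsilon(t/2)}{a},
\]
and we take the right side as $\mu(t)$.
\end{proof}

For $v\in T_pY$, the Jacobi field $J(t)=dE_{(p,t)}(v,0)$ satisfies $\nabla_NJ=SJ$. By Lemma \ref{lem:shape}, $|J|$ is nondecreasing and
\begin{equation}\label{eq:jacobi}
C^{-1}e^{a(t-s)}|J(s)|\le|J(t)|\le Ce^{b(t-s)}|J(s)|\qquad(0\le s\le t).
\end{equation}
In particular $|dy|\le Ce^{-ar}$. From now on $J$ denotes such a field with $|v|=1$.

\begin{lemma}\label{lem:ray}
Let $\sigma\colon[t_0,\infty)\to M\setminus K$ be a unit speed geodesic, and let $u=(r\circ\sigma)'=\inn{\sigma'}{N}$. Then $u$ is nondecreasing. If $u(t_0)\ge u_0>0$, then
\[
1-u(t)\le Ce^{-2a(t-t_0)},
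\]
where $C$ depends only on $u_0$ and $\mu$.
\end{lemma}

\begin{proof}
We have $u'=\inn{S\sigma'}{\sigma'}\ge\max\{0,a-\mu(r)\}(1-u^2)$. So $u$ is nondecreasing, and $r(\sigma(t))\ge u_0(t-t_0)$. It follows that $\int_{t_0}^\infty\mu(r(\sigma(t)))\,dt\le u_0^{-1}\int_0^\infty\mu$. The function $z=(1-u)/(1+u)$ satisfies $z(t_0)\le1$ and $z'\le-2(a-\mu(r))z$. Integrating gives the result.
\end{proof}

\section{The compactification and its transition maps}\label{sec:top}

We first identify $\Minf$ with $Y$. Under \eqref{eq:pinch} this is proved in \cite{BM}, and we adapt that argument to \eqref{eq:P}. We then compare the Fermi coordinates of two admissible subsets.

\begin{prop}\label{prop:bijection}
The map $p\mapsto[\gamma_p]$ is a bijection from $Y$ to $\Minf$. An untrapped ray $\sigma$ is asymptotic to $\gamma_p$, where $p=\lim_{t\to\infty}y(\sigma(t))$.
\end{prop}

\begin{proof}
Since $r(\sigma(t))\to\infty$, Lemma \ref{lem:ray} applies from some time on. Thus $r(\sigma(t))-t$ is bounded, and the component of $\sigma'(t)$ orthogonal to $N$ has norm at most $Ce^{-at}$. Hence $y\circ\sigma$ has finite length and converges to some $p\in Y$. Fix a large $t$. Because $|J|$ is nondecreasing, the curve $s\mapsto E(y(\sigma(s)),r(\sigma(t)))$, $s\ge t$, has speed at most $Ce^{-as}$. It joins $\sigma(t)$ to $\gamma_p(r(\sigma(t)))$, so $\sigma$ is asymptotic to $\gamma_p$.

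Suppose next that $d(\gamma_p(t),\gamma_q(t))\le B$ for all $t$. A minimizing geodesic between these points stays in $\{r\ge t-B\}$. For $t>B$ its image under $y$ joins $p$ to $q$ and has length at most $CBe^{-a(t-B)}$. Letting $t\to\infty$ gives $p=q$.
\end{proof}

We now define $M^*_K$ by attaching to $M$ the collar $Y\times[0,1)$, where $(p,\rho)$ corresponds to $E(p,-c^{-1}\log\rho)$ if $\rho>0$ and to $[\gamma_p]$ if $\rho=0$. This is a smooth compact manifold with boundary $Y$.

Let $\tK$ be a second admissible subset, and mark its data with tildes. There is a constant $D$ with $|r-\tr|\le D$. All estimates below are made on $\{r\ge T\}$, where $T$ is a large constant which we increase when necessary. Set
\[
V=\tN-N,\qquad f=\tr-r.
\]
By a \emph{transition function} we mean either $h=f$ or $h=\phi\circ\ty$ with $\phi\in C^\infty(\tY)$. Constants may depend on $\phi$. Since $\nabla f=V$ and $\tN(\phi\circ\ty)=0$,
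\begin{equation}\label{eq:Nh}
Nf=-\tfrac12|V|^2,\qquad N(\phi\circ\ty)=-\inn{\nabla(\phi\circ\ty)}{V}.
\end{equation}

\begin{lemma}\label{lem:first}
We have $|V|\le Ce^{-ar}$, and every transition function satisfies
\[
|\nabla h|\le Ce^{-ar},\qquad|Nh|\le Ce^{-2ar},\qquad|Jh|\le Ce^{(b-a)r}.
\]
\end{lemma}

\begin{proof}
For $t\ge D+1$ the geodesic $\gamma_p(t)$ lies outside $\tK$, so $u=(\tr\circ\gamma_p)'=\inn{N}{\tN}$ is nondecreasing by Lemma \ref{lem:ray}. Between the times $D+1$ and $5D+2$ the function $\tr\circ\gamma_p$ increases by at least $2D+1$. Hence $u(5D+2)\ge1/2$ for every $p$. Lemma \ref{lem:ray}, applied to $\tK$, gives $|V|^2=2(1-u)\le Ce^{-2at}$. Together with $|d\ty|\le Ce^{-a\tr}$ this bounds $\nabla h$. The remaining bounds follow from \eqref{eq:Nh} and \eqref{eq:jacobi}.
\end{proof}

The source of the improvement over $a/b$ is the rate $2a$ in the bound for $Nh$. The vectors $N$ and $\tN$ differ by $O(e^{-ar})$, and projecting this difference to $\tY$ gains a second factor $e^{-ar}$.

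\begin{prop}\label{prop:homeo}
Every transition function extends continuously to the boundary of $M_K^*$. Near the boundary, the identity map $M_K^*\to M_{\tK}^*$ is given by
\begin{equation}\label{eq:transition}
(p,\rho)\longmapsto(\ty,\ \rho e^{-cf}).
\end{equation}
In particular it is a homeomorphism.
\end{prop}

\begin{proof}
By Lemma \ref{lem:first}, $h(\cdot,t)$ converges uniformly as $t\to\infty$. Formula \eqref{eq:transition} holds by definition for $\rho>0$. For $\rho=0$ it follows from Proposition \ref{prop:bijection}, applied to $\tK$ and $\sigma=\gamma_p$. Taking for $\phi$ the components of an embedding of $\tY$ in Euclidean space, we see that the identity is continuous. By symmetry so is its inverse.
\end{proof}

\section{H\"older estimates near infinity}\label{sec:holder}

In this section we assume \eqref{eq:holder} with $0<\kappa\le1$ and sharpen Lemma \ref{lem:first} in two ways. We show that $Nh$ is H\"older at unit scale with the same rate of decay, and that $Jh$ grows more slowly.

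For $\nu\ge0$, let $\cH_\nu$ be the class of smooth tensor fields $Q$, defined on $\{r\ge T\}$ for some $T$, such that
\[
|Q|\le Ce^{-\nu r},\qquad|Q_{\tau(1)}-P_\tau Q_{\tau(0)}|\le Ce^{-\nu r(\tau(0))}\len(\tau)^\kappa
\]
for all curves $\tau$ of length at most $1$ in that region. The class does not depend on $K$. Products and contractions of elements of $\cH_\nu$ and $\cH_{\nu'}$ lie in $\cH_{\nu+\nu'}$. The fields $R$, $N$ and $\tN$ lie in $\cH_0$, the last two because $S$ and $\tS$ are bounded.

We compute in \emph{radial frames}. Cover $Y$ by finitely many open sets $U_i$, each with an orthonormal frame of $TM|_{U_i}$ that is smooth up to $\overline{U_i}$. Extend these frames to $y^{-1}(U_i)$ by parallel transport along normal geodesics. A frame field $e$ satisfies $\nabla_Ne=0$ and $\nabla_N\nabla_Je=R(N,J)e$. By \eqref{eq:jacobi},
\[
|\nabla_Je|(t)\le C+C\int_0^t|J(s)|\,ds\le C|J(t)|.
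\]
Thus
\begin{equation}\label{eq:frame}
\nabla_Ne=0,\qquad|\nabla e|\le C.
\end{equation}

Since $|dy|\le Ce^{-ar}$, for large $T$ each curve of length $\ell\le1$ in $\{r\ge T\}$ lies in the domain of one radial frame. Parallel transport along it has matrix $I+O(\ell)$. So for a field with $|Q|\le Ce^{-\nu r}$, membership in $\cH_\nu$ is equivalent to the corresponding estimate for its components in radial frames. If also $|\nabla_NQ|\le Ce^{-\nu r}$, it is enough to test curves contained in level sets of $r$. Indeed, the endpoints of any curve of length $\ell$ are joined by its projection to the lowest level it meets and two radial segments, and each piece has length at most $\ell$.

\begin{lemma}\label{lem:transport}
\begin{enumerate}
\item $S\in\cH_0$.
\item Let $B\in\cH_0$ be a field of endomorphisms such that $\inn{BZ}{Z}\ge(a-\mu_1(r))|Z|^2$ for all $Z$, where $\mu_1\ge0$ is integrable. If a smooth vector field $W$ satisfies $\nabla_NW=-BW$, then $W\in\cH_a$.
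\end{enumerate}
\end{lemma}

\begin{proof}
Take a curve of length $\ell\le1$ in $\{r=t\}$ from $E(p,t)$ to $E(q,t)$. Let $\ell(s)$ be the length of its projection to the level $s\in[T,t]$. Then $\ell(s)\le\ell$, and by \eqref{eq:jacobi}
\begin{equation}\label{eq:lengths}
\int_T^t\ell(s)^\kappa\,ds\le C\ell^\kappa.
\end{equation}
Write $\Delta Q(s)=Q(p,s)-Q(q,s)$ for the difference of components in a radial frame. If $Q$ is smooth then $|\Delta Q(T)|\le C\ell$, because $\{r=T\}$ is compact.

(1) By \eqref{eq:riccati},
\[
(\Delta S)'=-S(p,s)\,\Delta S-\Delta S\,S(q,s)-\Delta R_N.
\]
Since $S\ge0$ and $R_N\in\cH_0$, the Hilbert--Schmidt norm satisfies $|\Delta S|'\le|\Delta R_N|\le C\ell(s)^\kappa$ almost everywhere. Now \eqref{eq:lengths} gives $|\Delta S(t)|\le C\ell^\kappa$. Also $S$ and $\nabla_NS$ are bounded, so $S\in\cH_0$.

(2) From $|W|'\le-(a-\mu_1)|W|$ we get $|W|+|\nabla_NW|\le Ce^{-ar}$. Next,
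\[
(\Delta W)'=-B(p,s)\Delta W-(\Delta B)W(q,s),
\]
so $|\Delta W|'\le-(a-\mu_1)|\Delta W|+Ce^{-as}\ell(s)^\kappa$. Integrating and using \eqref{eq:lengths}, we obtain $|\Delta W(t)|\le Ce^{-at}\ell^\kappa$.
\end{proof}

\begin{lemma}\label{lem:classes}
Every transition function satisfies $\nabla h\in\cH_a$ and $Nh\in\cH_{2a}$. Moreover
\begin{equation}\label{eq:SS}
|S-\tS|\le Ce^{-\kappa ar}.
\end{equation}
\end{lemma}

\begin{proof}
Let $W=\nabla(\phi\circ\ty)$. Differentiating $\inn{W}{\tN}=0$ and using the symmetry of the Hessian gives
\begin{equation}\label{eq:W}
\nabla_{\tN}W=-\tS W.
\end{equation}
As $W\perp\tN$, we may apply Lemma \ref{lem:transport} to $\tK$ with $BZ=\tS Z+a\inn{Z}{\tN}\tN$. Thus $W\in\cH_a$.

For $\nabla f=V$ we have
\begin{equation}\label{eq:V}
\nabla_NV=\tS N=-\tS V.
\end{equation}
Since $V\perp N+\tN$, this reads $\nabla_NV=-BV$ with
\[
BZ=\tS Z+\tfrac a2\inn{Z}{N+\tN}\tN.
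\]
This $B$ lies in $\cH_0$, and $\inn{BZ}{Z}\ge(a-\tilde\mu(\tr)-\frac a2|V|)|Z|^2$. By Lemma \ref{lem:first} the error is bounded by an integrable function of $r$. So $V\in\cH_a$, and \eqref{eq:Nh} gives $Nh\in\cH_{2a}$.

We obtain \eqref{eq:SS} by interpolation. Let $e$ be a unit vector at a point $m$, and follow the geodesic with initial vector $e$ for time $\ell=e^{-ar(m)}$. Since $\nabla V=\tS-S\in\cH_0$, in a parallel frame we have
\[
V(\ell)-V(0)=\ell\,\nabla_eV+O(\ell^{1+\kappa}).
\]
Since $V\in\cH_a$, the left side is $O(e^{-ar(m)}\ell^\kappa)=O(\ell^{1+\kappa})$. Hence $|\nabla_eV|\le C\ell^\kappa$.
\end{proof}

The next estimate is a version of the telescoping argument used to differentiate holonomies of bunched systems; compare \cite{PSW97,Br}.

\begin{prop}\label{prop:step}
For every transition function $h$ and all $T\le t_0\le t_1\le t_0+1$,
\[
|Jh(p,t_1)-Jh(p,t_0)|\le Ce^{(b-(1+\kappa)a)t_0}.
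\]
\end{prop}

\begin{proof}
For $h=f$, equations \eqref{eq:V} and \eqref{eq:SS} give
\begin{equation}\label{eq:Jf}
|(Jf)'|=|\inn{V}{(S-\tS)J}|\le Ce^{-\kappa at}|V||J|,
\end{equation}
and $|V||J|\le Ce^{(b-a)t}$.

Now let $h=\phi\circ\ty$, $W=\nabla h$ and $\gamma=\gamma_p$. Let $\Phi^s$ be the flow of $\tN$, and put $\sigma(t)=\Phi^{t-t_0}(\gamma(t_0))$. For $t\in[t_0,t_1]$ the curve
\[
s\longmapsto\Phi^{t-s}(\gamma(s)),\qquad t_0\le s\le t,
\]
joins $\sigma(t)$ to $\gamma(t)$. Its velocity is $-d\Phi^{t-s}(V)$ and $\tS$ is bounded, so its length is at most $Ce^{-at_0}$. All these curves lie in the domain of any radial frame of $\tK$ that is defined along $\gamma|_{[t_0,t_1]}$. In such a frame, Lemma \ref{lem:transport} and Lemma \ref{lem:classes} give
\begin{equation}\label{eq:close}
\begin{split}
|S(\gamma(t))-\tS(\sigma(t))|&\le Ce^{-\kappa at_0},\\
|W(\gamma(t))-W(\sigma(t))|&\le Ce^{-(1+\kappa)at_0}.
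\end{split}
\end{equation}
Let $\mathsf w(t)$ be the components of $W(\sigma(t))$ and $\mathsf j(t)$ those of $J(t)$. By \eqref{eq:frame} for $\tK$, the frame fields satisfy $|\nabla_N\tilde e|=|\nabla_V\tilde e|\le Ce^{-at_0}$ along $\gamma$. Together with \eqref{eq:W} this gives
\[
\mathsf w'=-\tS(\sigma(t))\,\mathsf w,\qquad\mathsf j'=S(\gamma(t))\,\mathsf j+O(e^{-at_0}|\mathsf j|).
\]
Since $\tS$ is symmetric,
\[
|(\mathsf w\cdot\mathsf j)'|\le Ce^{-\kappa at_0}|\mathsf w||\mathsf j|\le Ce^{(b-(1+\kappa)a)t_0}.
\]
At $t_0$ we have $\mathsf w\cdot\mathsf j=Jh$. At $t_1$, the second line of \eqref{eq:close} shows that $\mathsf w\cdot\mathsf j$ differs from $Jh$ by at most $Ce^{(b-(1+\kappa)a)t_0}$.
\end{proof}

\section{Regularity of the compactification}\label{sec:reg}

We now convert the preceding estimates into moduli of continuity. Consider two normal geodesics that start at distance $\delta$. The Anderson--Schoen argument follows them until they may be a unit distance apart, at the time $t_1$ given by $\delta e^{bt_1}=1$. We stop earlier, at the time $t_0$ given by $\delta e^{bt_0}=e^{-at_0}$, and afterwards use the decay of $Nh$. The interval $[t_0,t_1]$ is responsible for the split between cases (2) and (3) of Theorem \ref{thm:second}.

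\begin{theorem}\label{thm:general}
Suppose that $M$ satisfies \eqref{eq:P}, and let $K$ and $\tK$ be admissible. Then the identity map $M_K^*\to M_{\tK}^*$ is $C^{0,\,2a/(a+b)}$. If $M$ also satisfies \eqref{eq:holder}, this map has the regularity stated in Theorem \ref{thm:second}.
\end{theorem}

\begin{proof}
The map is smooth in the interior. By \eqref{eq:transition} it suffices to prove that each transition function $h$ has the stated regularity in the variables $(p,\rho)$.

\textit{Step 1. The normal direction.} For $\rho=e^{-ct}$ and $\rho'=e^{-ct'}$, Lemma \ref{lem:first} gives
\[
|h(p,t)-h(p,t')|\le C|\rho^{2a/c}-(\rho')^{2a/c}|\le C|\rho-\rho'|^{\min\{1,2a/c\}}.
\]
Since $c\le b$, this exponent is at least $\alpha_\kappa$ for every $\kappa\in[0,1]$.

It remains to bound $\Delta(t)=|h(p,t)-h(q,t)|$ uniformly for $t\ge T$. As $h$ is bounded, we may assume that $\delta=d_Y(p,q)$ is small. Define $T\le t_0\le t_1$ by
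\[
\delta=e^{-(a+b)t_0}=e^{-bt_1}.
\]

\textit{Step 2. Bounded curvature.} For $t\le t_0$, the bound on $Jh$ in Lemma \ref{lem:first} gives
\[
\Delta(t)\le C\delta e^{(b-a)t_0}=Ce^{-2at_0}.
\]
For $t>t_0$, the bound on $Nh$ gives $\Delta(t)\le\Delta(t_0)+Ce^{-2at_0}$. Since $e^{-2at_0}=\delta^{2a/(a+b)}$, the first assertion follows.

\textit{Step 3. H\"older curvature.} Put $\lambda=b-(1+\kappa)a$. Summing Proposition \ref{prop:step} over unit intervals, we find that for $t\le t_0$
\[
\Delta(t)\le C\delta\Big(1+\int_0^{t_0}e^{\lambda s}\,ds\Big).
\]
The points $E(p,s)$ and $E(q,s)$ are joined in $\{r=s\}$ by a curve of length at most $C\delta e^{bs}$. As $Nh\in\cH_{2a}$,
\[
|Nh(p,s)-Nh(q,s)|\le Ce^{-2as}\min\{1,\delta e^{bs}\}^\kappa.
\]
Hence for all $t\ge T$,
\begin{equation}\label{eq:three}
\Delta(t)\le C\Big(\delta+\delta\int_0^{t_0}e^{\lambda s}\,ds+\delta^\kappa\int_{t_0}^{t_1}e^{(\kappa b-2a)s}\,ds+e^{-2at_1}\Big).
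\end{equation}
The values of the integrands at $t_0$ and $t_1$ are given by
\begin{gather*}
\delta e^{\lambda t_0}=\delta^\kappa e^{(\kappa b-2a)t_0}=\delta^{(2+\kappa)a/(a+b)},\\
\delta^\kappa e^{(\kappa b-2a)t_1}=e^{-2at_1}=\delta^{2a/b}.
\end{gather*}
If $\lambda\ne0$ and $\kappa b\ne2a$, each integral in \eqref{eq:three} is bounded by a constant times the larger endpoint value of its integrand. So $\Delta(t)\le C\delta^{\alpha_\kappa}$. In the two remaining cases we lose at most a factor $\log(1/\delta)$. Finally, $(2+\kappa)a/(a+b)<1$ exactly when $\lambda>0$, and $(2+\kappa)a/(a+b)<2a/b$ exactly when $\kappa b<2a$. This proves (2), (3) and the statement about the thresholds.

\textit{Step 4. Differentiability.} Suppose that $\lambda<0$. By Proposition \ref{prop:step}, the differential of $h(\cdot,t)$ converges uniformly on $Y$ as $t\to\infty$. Also $c\le b<2a$, so $|\partial_\rho h|\le C\rho^{2a/c-1}\to0$. Thus $h$ is $C^1$ up to $\rho=0$.

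\textit{Step 5. Surfaces.} Let $n=1$ and $c<2a$. As in Step 4, it suffices to show that $Jh$ converges uniformly. For large $r$ we have $|V||J|\le2|\inn{V}{J}|=2|Jf|$, because $J$ spans $N^\perp$. By \eqref{eq:Jf} and Gronwall's inequality, $Jf$ is bounded and converges uniformly.

Next put $j=|J|$, regarded as a function on $M\setminus K$, and define $\tj$ likewise from $\tK$. Then $N\log j=\trace S$ and $\tN\log\tj=\trace\tS$. Since $\tS\in\cH_0$, estimate \eqref{eq:lengths} shows that $\log\tj$ changes by at most $C\ell^\kappa$ along a curve of length $\ell\le1$ in a level set of $\tr$. As $\tN\log\tj$ is bounded, the same holds for any curve of length $\ell\le1$. With $\gamma$, $\sigma$, $t_0$, $t_1$ now as in Proposition \ref{prop:step}, we obtain from \eqref{eq:close}
\begin{align*}
\Big[\log(j/\tj)(\gamma(t))\Big]_{t_0}^{t_1}&=\int_{t_0}^{t_1}\big(\trace S(\gamma(t))-\trace\tS(\sigma(t))\big)\,dt+O(e^{-\kappa at_0})\\
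&=O(e^{-\kappa at_0}).
\end{align*}
So $j/\tj$ converges uniformly. Hence so does $J(\phi\circ\ty)=\pm\inn{N}{\tN}\,\phi'(\ty)\,j/\tj$, where $\phi'$ is the derivative with respect to arc length.
\end{proof}

\section{Optimality of the exponents}\label{sec:examples}

In this section we construct three families of Cartan--Hadamard manifolds, one for each of the exponents $2a/(a+b)$, $2a/b$ and $(2+\kappa)a/(a+b)$. In a Cartan--Hadamard manifold the closed unit balls about two points $o$ and $\too$ are admissible, and their transition map restricts on the boundary to the change of base point $\Theta\colon S_oM\to S_{\too}M$. We measure distance on these spheres by angle.

We use two standard facts \cite{EO}. The distance between asymptotic rays is nonincreasing, and the point at infinity of a ray depends continuously on its initial vector. Throughout, $0<a<b$, and $\chi\colon\bR\to[0,1]$ is a smooth even function which equals $1$ on $[-1,1]$ and is supported in $(-2,2)$.

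In the first example the curvature is $-b^2$ in a thin strip about one geodesic and $-a^2$ away from it. The strip is just narrow enough for an asymptotic ray to avoid it. Modifying the curvature in thin regions is also the idea behind the examples of \cite{BBB}.

\begin{prop}\label{prop:ex1}
For each $n\ge1$ there is a Cartan--Hadamard $(n+1)$-manifold with $-b^2\le\sec\le-a^2$, together with points $o,\too$ and vectors $v_\delta\in S_oM$, such that for all small $\delta>0$ we have $\angle(v_\delta,v_0)=\delta$ and
\[
\angle(\Theta v_\delta,\Theta v_0)\ge C^{-1}\delta^{2a/(a+b)}|\log\delta|^{-2}.
\]
\end{prop}

\begin{proof}
\textit{Step 1. The metric.} For a small $\eta>0$ put
\[
w(t)=\frac{\eta}{(1+t^2)\cosh at},\qquad k(t,x)=a^2+(b^2-a^2)\chi\Big(\frac{x}{w(t)}\Big).
\]
Let $G(t,x)$ solve $G_{xx}=kG$ with $G(t,0)=1$ and $G_x(t,0)=0$. Then $G$ is smooth, even in $x$, and at least $1$. So
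\[
\Sigma=(\bR^2,\ dx^2+G^2dt^2)
\]
is complete, and its curvature is $-k$. The function $\Lambda=G_x/G$ solves $\Lambda_x=k-\Lambda^2$. For $x\ge0$, comparison gives
\begin{equation}\label{eq:Lambda}
a\tanh ax\le\Lambda\le b\tanh bx,\qquad\Lambda-a\tanh ax\le2b^2w(t).
\end{equation}
The last bound holds because $(\Lambda-a\tanh ax)_x\le k-a^2$. For $0\le x\le w(t)$ we have $G=\cosh bx$.

For $n\ge2$, let $x$ be the radial coordinate on $\bR^n$ and give $\bR\times\bR^n$ the metric
\[
G^2dt^2+dx^2+a^{-2}\sinh^2(ax)\,g_{S^{n-1}}.
\]
It is complete, and it is smooth because $G=\cosh bx$ near the axis. By the warped product formulas, its curvature operator is diagonal in an orthonormal frame adapted to the three summands. The coordinate planes have curvatures $-k$, $-a^2$ and $-a\Lambda\coth ax$. By \eqref{eq:Lambda} and the fact that $\tanh(s)/s$ is decreasing,
\[
a^2\le a\Lambda\coth ax\le ab\tanh bx\coth ax\le b^2.
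\]
So $-b^2\le\sec\le-a^2$. The fixed set of $O(n-1)$ is a totally geodesic copy of $\Sigma$. It therefore suffices to work in $\Sigma$.

A unit speed geodesic in $\Sigma$ with parameter $s$ satisfies $\ddot x=\Lambda(1-\dot x^2)$. Hence $u=\sinh ax$ satisfies
\begin{equation}\label{eq:u}
\ddot u-a^2u=a\cosh(ax)\,(\Lambda-a\tanh ax)(1-\dot x^2).
\end{equation}
The vertical lines $t=\text{const}$ are geodesics, so $t$ is strictly monotone along every other geodesic. In the coordinates $(t,x)$ take $o=(0,0)$ and $\too=(0,1)$. Let $\gamma_\delta$ be the ray from $o$ with initial vector $v_\delta=\cos\delta\,\partial_t+\sin\delta\,\partial_x$, and let $\sigma_\delta$ be the asymptotic ray from $\too$. Then $\gamma_0(s)=(s,0)$, and $d(\gamma_\delta(s),\sigma_\delta(s))\le1$ for all $s$.

\textit{Step 2. The ray $\sigma_0$ avoids the strip.} In this step the constants do not depend on $\eta$. The ray $\sigma_0$ cannot meet the axis $x=0$, since it would then coincide with it. Thus $0<x\le1$ and $|t-s|\le1$ along $\sigma_0$. By \eqref{eq:Lambda} and \eqref{eq:u},
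\[
\big(e^{-as}(\dot u+au)\big)^{\boldsymbol\cdot}=e^{-as}(\ddot u-a^2u)\le\frac{C\eta\,e^{-2as}}{1+s^2}.
\]
Since $u$ and $\dot u$ are bounded, integration from $s$ to $\infty$ gives
\[
(e^{as}u)^{\boldsymbol\cdot}=e^{as}(\dot u+au)\ge-\frac{C\eta}{1+s^2}.
\]
Hence $e^{as}u\ge\sinh a-C\eta$. For small $\eta$, which we now fix, it follows that $x\ge\frac12e^{-as}>2w(t)$ along $\sigma_0$.

The ray $\sigma_0$ is a graph over $t\ge0$. Let $U$ be the closed region lying above it in $\{t\ge0\}$. This is the sector at $\too$ between $\sigma_0$ and the upward vertical ray, so it is a union of rays from $\too$ and has angle less than $\pi$. The curvature on $U$ is identically $-a^2$.

\textit{Step 3. The rays $\gamma_\delta$.} Given a large $s_0$, define $\delta\in(0,\pi/2)$ by
\[
\sin\delta\,\sinh bs_0=\sinh(bw(s_0)).
\]
All small $\delta$ arise in this way. As long as $\gamma_\delta$ lies in $\{x\le w(t)\}$, the analogue of \eqref{eq:u} with $b$ in place of $a$ gives $\sinh bx=\sin\delta\sinh bs$. Now $0\le t\le s$ along $\gamma_\delta$, and $w$ is decreasing on $[0,\infty)$. So this formula holds up to time $s_0$, when $x=w(s_0)$ and $\dot x>0$. Afterwards $\ddot u\ge a^2u$, and therefore
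\begin{equation}\label{eq:grow}
\sinh(ax(s))\ge\tfrac12a\,w(s_0)e^{a(s-s_0)}\qquad(s\ge s_0).
\end{equation}

In particular $\gamma_\delta$ eventually lies in $U$. The ray $\sigma_\delta$ is the limit of the segments from $\too$ to $\gamma_\delta(s)$, so it lies in $U$. Let $\tilde\delta$ be the angle between $\sigma_0$ and $\sigma_\delta$. The circular arc in $U$ from $\sigma_0(s)$ to $\sigma_\delta(s)$ has length $\tilde\delta\sinh(as)/a$. Hence
\[
x(\gamma_\delta(s))\le d(\gamma_\delta(s),\gamma_0(s))\le2+\tilde\delta\sinh(as)/a.
\]
Choose $s>s_0$ so that the right side of \eqref{eq:grow} equals $\sinh3a$. Then $x(\gamma_\delta(s))\ge3$, and so
\[
\tilde\delta\ge2ae^{-as}\ge C^{-1}w(s_0)e^{-as_0}\ge C^{-1}s_0^{-2}e^{-2as_0}.
\]
On the other hand $\delta$ is comparable to $w(s_0)e^{-bs_0}$, and hence to $s_0^{-2}e^{-(a+b)s_0}$. Thus $\delta^{2a/(a+b)}\le Ce^{-2as_0}$ and $s_0\le C|\log\delta|$, which proves the proposition.
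\end{proof}

For the other two examples let $n\ge2$. We start from the metric
\[
g_0=dt^2+e^{2at}dx^2+e^{2bt}|dz|^2,\qquad(t,x,z)\in\bR\times\bR\times\bR^{n-1},
\]
one of Heintze's homogeneous metrics of negative curvature \cite{He}. Its curvature operator is diagonal, and the coordinate planes have curvatures $-a^2$, $-ab$ and $-b^2$. So it is a Cartan--Hadamard metric with $-b^2\le\sec\le-a^2$, and $\nabla R$ is bounded by homogeneity. Along a unit speed geodesic the momenta $\xi=e^{2at}\dot x$ and $\zeta=e^{2bt}\dot z$ are constant, and
\[
\dot t^2=1-e^{-2at}\xi^2-e^{-2bt}|\zeta|^2.
\]
Let $o=(0,0,0)$, and let $e_1$ be the first basis vector of $\bR^{n-1}$.

\begin{prop}\label{prop:ex2}
For the metric $g_0$ and $\too=(0,1,0)$, the map $\Theta$ is not $C^{0,\beta}$ for any $\beta>2a/b$.
\end{prop}

\begin{proof}
For $0\le\delta<1$ let $\gamma_\delta$ be the ray from $o$ with $\xi=0$, $\zeta=\delta e_1$ and $\dot t(0)<0$. Let $\sigma_\delta$ be the asymptotic ray from $\too$, so that $d(\gamma_\delta(s),\sigma_\delta(s))\le1$. The rays $\gamma_0$ and $\sigma_0$ are vertical, and $\gamma_\delta$ makes the angle $\arcsin\delta$ with $\gamma_0$.

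For $\delta>0$, along $\gamma_\delta$ we have $x=0$ and $e^{bt}=\delta\cosh b(s-s_*)$ for some $s_*$. In particular $t\to\infty$, and this forces $x\to0$ along $\sigma_\delta$. If $\xi_\delta$ is the first momentum of $\sigma_\delta$, then
\[
1=|\xi_\delta|\int_0^\infty e^{-2at(\sigma_\delta(s))}\,ds\le|\xi_\delta|\,e^{2a}\delta^{-2a/b}\int_{\bR}(\cosh bs)^{-2a/b}\,ds.
\]
The angle between $\sigma_\delta$ and $\sigma_0$ is at least $|\xi_\delta|$, hence at least $C^{-1}\delta^{2a/b}$.
\end{proof}

The last example is a conformal perturbation of $g_0$ on a sequence of small boxes. Each box deflects one ray from $o$, and all of them are missed by the corresponding rays from $\too$.

\begin{prop}\label{prop:ex3}
Let $n\ge2$ and $0<\kappa\le1$. For each small $\eta>0$ there is a Cartan--Hadamard metric $g$ on $\bR^{n+1}$ with uniformly $\kappa$-H\"older curvature and
\[
-b^2-C\eta\le\sec\le-a^2+C\eta,
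\]
where $C$ is independent of $\eta$, for which some change of base point is not $C^{0,\beta}$ for any $\beta>(2+\kappa)a/(a+b)$.
\end{prop}

\begin{proof}
\textit{Step 1. The metric.} Fix $\theta>0$ with $2\theta<1/(4b)$ and $2\theta e^{4a}<1/(8a)$. For a large $L$ and $k=1,2,\dots$ put
\[
t_k=kL,\qquad\ell_k=e^{-at_k},\qquad\delta_k=e^{-(a+b)t_k},\qquad z_k=\frac{\delta_k}{2b}\,e_1.
\]
Let $g=e^{2\varphi}g_0$, where $\varphi=\sum_k\varphi_k$ and
\[
\varphi_k=\eta\,\ell_k^\kappa\,x\,\chi(t-t_k)\,\chi\Big(\frac{x}{\theta\ell_k^2}\Big)\chi\Big(\frac{|z-z_k|}{\theta\delta_k}\Big).
\]
The support $B_k$ of $\varphi_k$ lies in $\{|t-t_k|\le2\}$. By the choice of $\theta$,
\begin{equation}\label{eq:box}
|x|<\frac{e^{-2at}}{8a}\quad\text{and}\quad\frac{\delta_k}{4b}<|z|<\frac{3\delta_k}{4b}\qquad\text{on }B_k.
\end{equation}
For large $L$ the ranges of $|z|$ in \eqref{eq:box} are pairwise disjoint, and a curve of length at most $1$ meets at most one $B_k$.

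The change of variables $(\bar t,\bar x,\bar z)=(t-t_k,\ e^{at_k}x,\ e^{bt_k}(z-z_k))$ is an isometry of $g_0$. It transforms $\varphi_k$ into $\eta\ell_k^{2+\kappa}F(\bar t,\bar x/\ell_k,\bar z/\ell_k)$, where $F$ is a fixed smooth function with compact support. Hence
\[
|\nabla^i\varphi_k|\le C\eta\,\ell_k^{2+\kappa-i}\qquad(0\le i\le3),
\]
with $C$ independent of $\eta$, $k$ and $L$. The formula for curvature under a conformal change gives $R_g=R_{g_0}+\sum_kQ_k$, where $Q_k$ is supported in $B_k$ and
\[
|Q_k|\le C\eta\,\ell_k^\kappa,\qquad|\nabla Q_k|\le C\eta\,\ell_k^{\kappa-1}.
\]
This proves the bounds on $\sec$. The metrics $g$ and $g_0$ are uniformly equivalent, and their connections differ by a bounded tensor. So $g$ is complete and has the same asymptote relation as $g_0$, and \eqref{eq:holder} follows from the inequality $\min\{\ell_k^\kappa,\ \ell_k^{\kappa-1}\ell\}\le\ell^\kappa$, valid for all $\ell>0$.

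\textit{Step 2. Rays from $o$.} Consider a unit speed geodesic of $g$ with $\dot t>0$, and let $\xi,\zeta$ be the momenta conjugate to $x,z$. With $t$ as parameter, Hamilton's equations read
\[
x'=\frac{e^{-2at}\xi}{\omega},\qquad z'=\frac{e^{-2bt}\zeta}{\omega},\qquad\xi'=\frac{e^{2\varphi}\,\partial_x\varphi}{\omega},\qquad\zeta'=\frac{e^{2\varphi}\,\partial_z\varphi}{\omega},
\]
where $\omega=(e^{2\varphi}-e^{-2at}\xi^2-e^{-2bt}|\zeta|^2)^{1/2}$. Let $\gamma_k$ be the ray from $o$ with $\dot t>0$ and initial momenta $\xi=0$, $\zeta=\delta_ke_1$. To find it, we first solve the equations with $\varphi$ replaced by
\[
\varphi^*=\eta\,\ell_k^\kappa\,x\,\chi(t-t_k).
\]
Then $\zeta$ is constant, while $\xi$ and $x$ are nondecreasing and vanish for $t\le t_k-2$. As long as $\omega$ and $e^{2\varphi^*}$ lie in $[3/4,4/3]$, we have
\[
0\le\xi\le8\eta\,\ell_k^\kappa,\qquad0\le x\le C\ell_k^{2+\kappa}.
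\]
These bounds in turn imply $\omega=1+o(1)$ and $e^{2\varphi^*}=1+o(1)$ as $L\to\infty$, uniformly in $k$ and $t$. So for large $L$ the solution exists and obeys these bounds for all $t\ge0$. Moreover, for $t\ge L-2$,
\[
z(t)=\delta_ke_1\int_0^te^{-2bs}\omega^{-1}\,ds=z_k+o(1)\,\delta_k.
\]
Fix $L$ so large that $|x|<\theta\ell_k^2$ and $|z-z_k|<\theta\delta_k$ for $t\ge L-2$. Then the solution misses $B_i$ for $i\ne k$, and $\varphi=\varphi^*$ in a neighbourhood of it. It is therefore the ray $\gamma_k$.

For $t\ge t_k+2$ we have $\xi\ge\eta\ell_k^\kappa$. Hence the limit $(X_k,Z_k)$ of $(x,z)$ along $\gamma_k$ satisfies
\begin{equation}\label{eq:kick}
X_k\ge C^{-1}\eta\,\ell_k^{2+\kappa}=C^{-1}\eta\,\delta_k^{(2+\kappa)a/(a+b)},
\end{equation}
and $(X_k,Z_k)\to(0,0)$ as $k\to\infty$. The upward vertical ray $\gamma_\infty$ from $o$ misses every $B_i$ by \eqref{eq:box}. So it is a geodesic of $g$, and its angle with $\gamma_k$ is $\arcsin\delta_k$.

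\textit{Step 3. Rays from $\too$.} Along a ray of $g_0$ with $t\to\infty$, the coordinates $(x,z)$ have a limit $(X,Z)$, and two such rays are asymptotic exactly when their limits agree. If the ray starts on $\{t=0\}$ with $\dot t>0$, then
\begin{equation}\label{eq:endpoint}
X=x(t)+\xi\int_t^\infty\frac{e^{-2as}\,ds}{(1-e^{-2as}\xi^2-e^{-2bs}|\zeta|^2)^{1/2}}.
\end{equation}
Let $\sigma_\infty$ be the ray of this kind with $\xi=-1/2$, $\zeta=0$ and $(X,Z)=(0,0)$. Let $\too$ be its initial point, and let $\sigma_k$ be the ray of $g_0$ from $\too$ with limit $(X_k,Z_k)$. The vertical rays over $(X_k,Z_k)$ converge to $\gamma_\infty$, so $\sigma_k'(0)\to\sigma_\infty'(0)$. For large $k$, and for $k=\infty$, the ray $\sigma_k$ thus has $\dot t>0$, $\xi\le-1/4$ and $X\ge0$. By \eqref{eq:endpoint}, $x(t)\ge e^{-2at}/(8a)$ along it. By \eqref{eq:box} it misses every $B_i$. It is therefore also the ray of $g$ from $\too$ asymptotic to $\gamma_k$.

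Finally, \eqref{eq:endpoint} at $t=0$ shows that $X$ is a smooth function of the initial vector near $\sigma'_\infty(0)$. Hence
\[
X_k\le C\,\angle(\sigma_k'(0),\sigma_\infty'(0)).
\]
Together with \eqref{eq:kick}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:second}]
As noted in Section \ref{sec:notation}, $K$ is admissible and \eqref{eq:P} holds. Proposition \ref{prop:homeo} and Theorem \ref{thm:general} give all the regularity statements. Proposition \ref{prop:ex1} gives the optimality statement of Theorem \ref{thm:main}.

Now let $n\ge2$, $b>(1+\kappa)a$ and $\beta>\alpha_\kappa$. Then $\alpha_\kappa<1$. If $\alpha_\kappa=2a/b$ we use Proposition \ref{prop:ex2}, since a bound on $\nabla R$ implies \eqref{eq:holder}. Otherwise $\alpha_\kappa=(2+\kappa)a/(a+b)$. Choose $a<a'<b'<b$ with $(2+\kappa)a'/(a'+b')<\beta$, and apply Proposition \ref{prop:ex3} to $a'$ and $b'$. For small $\eta$ the resulting metric satisfies $-b^2\le\sec\le-a^2$.
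\end{proof}

\end{document}
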